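\documentclass[11pt,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}
\newcommand{\cC}{{\cal C}}\newcommand{\cD}{{\cal D}}\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}\newcommand{\cL}{{\cal L}}\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}\newcommand{\cX}{{\cal X}}\newcommand{\cY}{{\cal Y}}
\newcommand{\setR}{{\mathscr R}}\newcommand{\setE}{{\mathscr E}}
\newcommand{\hK}{\hat K}\newcommand{\hL}{\hat L}\newcommand{\hY}{\hat Y}
\newcommand{\tX}{\tilde X}\newcommand{\tY}{\tilde Y}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1:}\ }

\title{A Complete Criterion for Network Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
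\maketitle

\begin{abstract}
When can a multiterminal channel be replaced, in every memoryless network and under all demands, with no loss of capacity? Koetter, Effros, and M\'edard answered this question for point-to-point channels. For a multiterminal channel replaced by bit pipes, they gave a sufficient condition and left its necessity open. We give a necessary and sufficient condition for every finite-alphabet or Gaussian channel and every replacement. The replacement must be able to reproduce the channel's single-letter input-output distribution, on average over a block, for every i.i.d.\ input. If it cannot, then an explicit finite network with one unicast demand loses capacity. It follows that the emulation region of a finite channel is exactly the closure of its set of upper bounding bit-pipe models. The criterion also determines equivalence classes. A point-to-point channel is classified by one number. With two or more transmitters, almost every channel in an explicit open set is equivalent to no channel on the same alphabets except its own relabelings.
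\end{abstract}

{\bf Keywords: Capacity, network equivalence, bounding models, coordination, maximal correlation}

\section{Introduction}

The capacity of a large network is usually unknown even when each of its channels is well understood. One way forward is substitution. We replace a channel by something simpler and show that the capacity of the whole cannot decrease, whatever the rest of the network may be. Koetter, Effros, and M\'edard~\cite{KEM} introduced this approach under the name network equivalence. They proved that a point-to-point channel is interchangeable with a noiseless bit pipe of the same capacity in every memoryless network. For a multiterminal channel they defined an emulation region, and they proved that bit pipes with rates in its interior can stand in for the channel without loss. They left open whether that condition is necessary (see the paragraph preceding~\cite[Part~II, Theorem~4]{KEM}).

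Two basic questions lie behind this one. When is one multiterminal channel at least as good as another in every network? And how much of a channel matters to the networks in which it may be used? For point-to-point channels, capacity answers both. The first question is a network counterpart of Blackwell's comparison of experiments~\cite{Blackwell} and Shannon's ordering of channels~\cite{Shannon}.

Later work has supplied further sufficient conditions. The point-to-point theorem was extended to dependent sources and lossy reconstruction~\cite{JE,TCDS} and to channels with adversarial state~\cite{KK}, and its proof was simplified~\cite{XK}. Bounding models were built for larger wireless components~\cite{DMXS}. The reverse Shannon theorem~\cite{BSST} was extended to broadcast channels~\cite{CRBT}. Closest to our sufficiency proof is that of Jalali and Effros~\cite{JE}, who replace a point-to-point channel using the empirical coordination codes of Cuff, Permuter, and Cover~\cite{CPC}.

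Much less is known in the other direction. Necessary conditions come from very simple networks, such as the channel alone or the channel with groups of terminals cooperating freely. To our knowledge, no earlier argument turns a statement about the capacities of all networks into a code that converts one channel into another. This paper provides such an argument.

\section{Intuition and Summary of Results}

Suppose that the terminals of a channel $\cC$ are handed $n$ i.i.d.\ inputs for $\cC$, but are given $n$ uses of another component $\cD$ in its place. They may code across the block, and they must produce $n$ outputs. We say that $\cD$ {\em imitates} $\cC$ if the input and output at a randomly chosen position can be made to look as though they came from $\cC$. Nothing is asked of the dependence between positions.

\begin{exam}
Let $\cC$ be a pair of binary symmetric links with independent, identically distributed noise bits. Let $\cD$ be the same pair with a single noise bit added to both links. Take $n=2$, and send the two letters of the second link in reverse order. Each position now has exactly the distribution required by $\cC$. The block does not, since the two noise patterns are reversals of each other.
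\end{exam}

Our main result, Theorem~\ref{thm:main}, says that $\cD$ can replace $\cC$ in every network if and only if $\cD$ imitates $\cC$ for every input distribution. Both may have any number of terminals and may provide feedback. The component $\cD$ may be a whole network with relays of its own.

The difficult direction is necessity. We would like a network that hands out random inputs, collects the outputs, and carries traffic only if the two are correctly related. But the outputs of a block code arrive long after the inputs, and a memoryless network has forgotten the inputs by then. Some node must remember them. That node is part of the code under test, so it may report whatever suits the code, for instance a sequence agreed on in advance.

We therefore force a node to remember honestly. Two isolated witnesses receive correlated records of the inputs and later report them back. The network carries its full rate only if the reports are as strongly correlated as the records. By an extremal property of maximal correlation, almost every report must then be a literal copy of one recorded letter. The record also serves as a key that masks the message, so almost every letter must be reported. Only the order of the reports remains free, and the order is harmless. Any code that achieves full rate thus contains a code that imitates $\cC$. The use of two isolated parties to check each other is borrowed from multi-prover proofs~\cite{BGKW}.

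We give two applications. Theorem~\ref{thm:emul} shows that the emulation condition of~\cite{KEM} is necessary for finite channels. Theorem~\ref{thm:rigid} shows that, with several transmitters, network capacities can determine every transition probability of a channel. For example, two parallel binary symmetric links are described completely by their two capacities. After almost any small perturbation, all twelve parameters of the resulting interference channel matter.

\section{The Setup}\label{sec:setup}

We write $[n]=\{1,\ldots,n\}$ and use $\|\cdot\|$ for total variation distance. The joint distribution formed from an input distribution $p$ and a channel $W$ is $p\times W$. Logarithms are to base two. Standard tools, including the covering, Markov, and support lemmas, can be found in~\cite{EK}.

The network model is that of~\cite{KEM}. There are finitely many nodes, each with an input alphabet and an output alphabet. These are standard Borel spaces and may be trivial. At each time, a fixed conditional distribution generates all outputs from all inputs, independently of the past. There is one message for each ordered pair of nodes, and the messages are independent and uniform. In a {\em solution} of blocklength $n$, a node's input at time $t$ is a function of its own messages and its outputs before time $t$. After time $n$, each node estimates the messages meant for it.

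A rate vector is achievable if it admits solutions whose average error probability vanishes as $n\to\infty$. The rate region $\setR(\cdot)$ is the closure of the achievable vectors. The {\em unicast capacity} for a pair of nodes is the supremum of the corresponding coordinate. By fixing the values of the other messages, it can be approached with solutions that carry one message only.

A {\em bit pipe} of rate $R$, with one or more receivers, carries $b_t$ bits without error at time $t$. The schedule is chosen in advance subject to $b_1+\cdots+b_t\le tR$ for all $t$.

\begin{defi}
Fix a finite set $T$ of {\em terminals}. A {\em component} $\cD$ is a network, possibly containing bit pipes, whose nodes include $T$. Its other nodes are {\em internal} and are neither sources nor sinks of messages. A {\em channel} $\cC$ is a component with no internal nodes, given by a conditional distribution $W(y|x)$ from $\cX=\prod_{v\in T}\cX_v$ to $\cY=\prod_{v\in T}\cY_v$. A {\em host} $\cH$ is a network whose nodes include $T$ and no internal node. A channel or host is {\em finite} if its alphabets are.

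The network $\cH[\cD]$ operates $\cH$ and $\cD$ independently and in parallel. We write $\cC\subseteq\cD$ if
\[
\setR(\cH[\cC])\subseteq\setR(\cH[\cD])\quad\mbox{for every host }\cH.
\]
Two channels are {\em equivalent} if each is included in the other.
\end{defi}

When $\cD$ consists of bit pipes, $\cC\subseteq\cD$ says that $\cD$ is an upper bounding model for $\cC$ in the sense of~\cite{KEM}.

\begin{defi}\label{def:imit}
In a {\em protocol} of length $n$ over $\cD$, each terminal $v$ is given a sequence $X_v^n\in\cX_v^n$. All nodes share a random variable $\omega$ that is independent of these sequences and of the noise. They use $\cD$ for $n$ steps, after which each terminal produces $\hY_v^n\in\cY_v^n$. Write $X_i$ and $\hY_i$ for the vectors of all terminals' letters in position $i$. The {\em error} of the protocol at an input distribution $p$ on $\cX$ is
\[
\Big\|\frac1n\sum_{i=1}^nP_{X_i\hY_i}-p\times W\Big\|,\qquad X_1,\ldots,X_n\mbox{ i.i.d.\ }p.
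\]
Component $\cD$ {\em imitates} $\cC$ at $p$ if there are protocols with arbitrarily small error at $p$.
\end{defi}

The inputs of different terminals may be dependent under $p$. For finite channels, repeating a protocol concentrates its joint type, so imitation is empirical coordination~\cite{CPC} carried out over $\cD$.

\section{Stacked Solutions}\label{sec:stack}

Sufficiency follows the stacking strategy of~\cite{KEM}, in which many copies of a solution, called layers, run side by side. We arrange the layers in a grid with one axis for each time step. Every protocol then receives independent inputs, and no typicality argument is needed. Lemma~\ref{lem:suff} holds for arbitrary alphabets.

\begin{lem}\label{lem:suff}
If $\cD$ imitates $\cC$ at every input distribution, then $\cC\subseteq\cD$.
\end{lem}

\begin{IEEEproof}
Fix a host $\cH$, an achievable rate vector for $\cH[\cC]$, and $\lambda>0$. Take a solution with these rates, blocklength $k\ge1/\lambda$, and total error probability at most $\lambda$. Its {\em history} at time $t$ consists of the messages and all inputs and outputs up to time $t$.

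\step{Step 1 - Choose the protocols}
Let $p_t$ be the distribution of the input to $\cC$ at time $t$. For $t=k,k-1,\ldots,1$, in that order, choose a protocol of some length $n_t$ whose error at $p_t$ is
\[
\eps_t\le\frac{\lambda}{k\,n_{t+1}\cdots n_k}.
\]
Apply a common random cyclic shift to the positions before running the protocol, and undo it afterwards. Then each individual pair $(X_i,\hY_i)$ is within $\eps_t$ of $p_t\times W$.

\step{Step 2 - Build the stack}
Use $N=n_1\cdots n_k$ layers with independent messages, indexed by $[n_1]\times\cdots\times[n_k]$. A {\em $t$-line} is a set of $n_t$ layers that differ only in coordinate $t$. Operate $\cH[\cD]$ in $k$ phases of $N$ steps each. At the start of phase $t$, the nodes compute their time-$t$ inputs in every layer. They use the host once for each layer. In parallel, they run the $t$-th protocol once for each $t$-line, with fresh common randomness, and they treat its outputs as outputs of $\cC$. This takes $N$ uses of $\cD$.

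\step{Step 3 - Compare each layer with the original solution}
Let $e_t$ be the largest distance between the distribution of a layer's history at time $t$ and that of the history on $\cH[\cC]$. Then $e_0=0$. The histories on a $t$-line are independent before phase $t$, because layers with different $t$-th coordinates have not yet interacted, directly or indirectly.

Suppose that these $n_t$ histories had exactly the original distribution. The protocol's inputs would be i.i.d.\ $p_t$. Given one layer's input, the protocol's output in that layer would be independent of the rest of that layer's history and of its new host output. The new history would therefore be within $\eps_t$ of the original. Passing from these ideal histories to the actual ones costs at most $n_te_{t-1}$. Thus $e_t\le n_te_{t-1}+\eps_t$, which gives $e_k\le\lambda$. Each layer is decoded incorrectly with probability at most $2\lambda$.

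\step{Step 4 - Add outer codes}
Fix the common randomness so that the error probability averaged over the layers is at most $2\lambda$. For a message of rate $R$, independence across layers and Fano's inequality give
\[
I(M_1,\ldots,M_N;\hat M_1,\ldots,\hat M_N)\ge\sum_{\ell=1}^N I(M_\ell;\hat M_\ell)\ge N\big((1-2\lambda)kR-1\big).
\]
Use the stack repeatedly, feeding it with independent random codes, one for each message, whose symbols are i.i.d.\ and uniform. Averaged over the other codes, each message sees a discrete memoryless channel with the mutual information above. The expected error probability therefore vanishes when each rate is below its value of $(1-2\lambda)R-1/k$, or is zero. Some choice of all the codes does as well as the average. Letting $\lambda\to0$ completes the proof.
\end{IEEEproof}

\section{The Criterion}\label{sec:crit}

The {\em maximal correlation} of a pair $(K,L)$ is the largest value of $E[\phi(K)\psi(L)]$ over real functions with mean zero and variance one. It is zero if $K$ or $L$ is constant. By Witsenhausen's theorem~\cite{Wit}, $m$ independent copies $(K^m,L^m)$ have the same maximal correlation as one copy. Lemma~\ref{lem:copy} describes the functions of $K^m$ and $L^m$ that come close to this bound. It is a qualitative relative of the theorem of Friedgut, Kalai, and Naor~\cite{FKN}.

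\begin{defi}
A distribution $\mu$ on a finite set $\cK\times\cL$, with positive marginals, is {\em simple} if its maximal correlation $\rho$ lies in $(0,1)$, the maximizing pair $(\phi,\psi)$ is unique up to a common sign, and both $\phi$ and $\psi$ are one-to-one.
\end{defi}

\begin{lem}\label{lem:copy}
Let $\mu$ be simple, and let $(K^m,L^m)$ be i.i.d.\ $\mu$. Let $\hK\in\cK$ be a function of $K^m$, and let $\hL\in\cL$ be a function of $L^m$. Let $F$ be a real function of $\hK$ with mean zero, and let $G$ be a real function of $\hL$. Then
\[
\Delta(F,G)=\frac\rho2\big(E[F^2]+E[G^2]\big)-E[FG]\ge0.
\]
Consider any sequence of such choices, with $\mu$ fixed and $m$ arbitrary, in which $E[F^2]\to1$ and $\Delta(F,G)\to0$. Then there are indices $j$, signs $s$, and permutations $\sigma$ of $\cK$ and $\tau$ of $\cL$, all varying along the sequence, such that
\begin{eqnarray}
E\big[(F-s\phi(K_j))^2\big]+E\big[(G-s\psi(L_j))^2\big]&\to&0,\label{eq:l2}\\
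\Pr\big((\hK,\hL)\ne(\sigma(K_j),\tau(L_j))\big)&\to&0.\label{eq:perm}
\end{eqnarray}
\end{lem}

\begin{IEEEproof}
See Appendix~\ref{app:copy}.
\end{IEEEproof}

The next theorem builds the test network. It depends on $\cC$ and $p$ but not on $\cD$.

\begin{thm}\label{thm:test}
Let $\cC$ be a finite channel, and let $p$ be an input distribution whose support has size $q\ge2$. There is a finite host $\cH$, with a distinguished source and sink, whose unicast capacity
\begin{enumerate}
\item[(i)] is at least $\log q$ in $\cH[\cC]$, and
\item[(ii)] is less than $\log q$ in $\cH[\cD]$ for every component $\cD$ that does not imitate $\cC$ at $p$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
\step{Step 1 - Define the host}
Let $\cK\subseteq\cX$ be the support of $p$, and identify it with $\mathbb Z_q$ in any way. Let $K\sim p$. Let $L$ be a bit for which the numbers $\Pr(L=1|K=x)$, $x\in\cK$, are distinct and lie in $(0,1/2)$. The distribution $\mu$ of $(K,L)$ is simple. Indeed, $\psi$ is determined up to sign because $L$ is binary, $\phi$ is proportional to the one-to-one function $E[\psi(L)|K]$, and $L$ is neither independent of $K$ nor a function of it.

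List the elements of $\cK\times\{0,1\}\times\cY$ as $z_1,\ldots,z_r$, and set
\[
Q(x,l,y)=\mu(x,l)W(y|x).
\]
The nodes of the host are the terminals, two witnesses, and a chain $u_0,\ldots,u_{r+1}$. The source is $u_0$ and the sink is $u_{r+1}$. At each time the host acts as follows.
\begin{itemize}
\item It draws a fresh pair $(K,L)\sim\mu$. The first witness receives $K$, the second receives $L$, and each terminal $v$ receives the $v$-th coordinate of $K$.
\item It takes a report $\hK\in\cK$ from the first witness, a report $\hL\in\{0,1\}$ from the second, and a report $\hY_v\in\cY_v$ from each terminal. Let $Z=(\hK,\hL,\hY)$.
\item For each $a\in[r]$, node $u_{a-1}$ sends a symbol of $\mathbb Z_q^2$. Node $u_a$ receives that symbol with probability
\[
\tfrac12\big(1+{\bf 1}\{Z=z_a\}-Q(z_a)\big)
\]
and otherwise receives an erasure.
\item Node $u_r$ sends $U\in\mathbb Z_q$, and the sink receives $(S,\hK)$, where $S=U+K$.
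\end{itemize}

\step{Step 2 - Achieve rate $\log q$ with $\cC$}
The terminals feed $K_t$ to $\cC$ at time $t+1$ and report the resulting outputs at time $t+2$. The witnesses report $K_t$ and $L_t$ at time $t+2$. Then $Z_3,Z_4,\ldots$ are i.i.d.\ $Q$. Each of the first $r$ hops is an erasure channel with erasure probability $1/2$ and capacity $\log q$. The sink can subtract $K_t$ from $S_t$ two steps later, so the last hop carries $\log q$ bits without error. Decoding and re-encoding along the chain, pipelined over many blocks, achieves every rate below $\log q$. The union bound over hops does not require them to be independent. This proves (i).

\step{Step 3 - Derive two constraints on any full-rate solution}
Suppose that the capacity of $\cH[\cD]$ is at least $\log q$. Take solutions for a single message $M$, with blocklength $n\to\infty$, rate tending to $\log q$, and vanishing error probability. By Fano's inequality,
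\begin{equation}\label{eq:fano}
I(M;\hat M)\ge n\log q-o(n).
\end{equation}

Let $\bar P=\frac1n\sum_iP_{Z_i}$. Let $\Xi$ consist of $K^n$, $L^n$, all reports, and all erasure patterns. Nothing sent along the chain reaches a terminal or a witness, so $\Xi$ is independent of $M$. Given $\Xi$, the estimate $\hat M$ is a function of the unerased symbols on hop $a$. Counting these symbols gives
\[
I(M;\hat M)\le H(\hat M|\Xi)\le n\big(1+\bar P(z_a)-Q(z_a)\big)\log q.
\]
Hence $\bar P(z_a)\ge Q(z_a)-o(1)$ for every $a$. Both distributions sum to one, so
\begin{equation}\label{eq:type}
\bar P\to Q.
\end{equation}

On the last hop, $K_t$ is independent of $(M,S^{t-1},U_t)$, so $H(S^n|M)\ge nH(p)$. Therefore
\[
I(M;\hat M)\le I(M;S^n,\hK^n)\le n\log q+H(\hK^n)-nH(p).
\]
With (\ref{eq:fano}), this gives
\begin{equation}\label{eq:ent}
H(\hK^n)\ge nH(p)-o(n).
\end{equation}

\step{Step 4 - Show that the first witness only reorders its record}
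Say that an estimate holds for {\em most} $i$ if it holds uniformly outside a set of $o(n)$ indices. Let $p_i$ be the distribution of $\hK_i$, and let $\bar p$ be the average of the $p_i$. By (\ref{eq:type}), $\bar p\to p$. By (\ref{eq:ent}),
\[
\frac1n\sum_iD(p_i\|\bar p)=H(\bar p)-\frac1n\sum_iH(p_i)\le H(\bar p)-\frac1nH(\hK^n)\le o(1).
\]
By Pinsker's inequality, $\|p_i-p\|=o(1)$ for most $i$.

Set $F_i=\phi(\hK_i)-E[\phi(\hK_i)]$ and $G_i=\psi(\hL_i)$. For most $i$, the subtracted mean is $o(1)$ and $E[F_i^2]=1+o(1)$. By (\ref{eq:type}), the average of $\Delta(F_i,G_i)$ over $i$ tends to $\rho-\rho=0$. Each witness sees only its own record, so Lemma~\ref{lem:copy} applies. Every term in the average is nonnegative, and so $\Delta(F_i,G_i)=o(1)$ for most $i$.

It follows that (\ref{eq:l2}) holds for most $i$, with some index $j(i)$ and some sign. (Uniformity follows by applying the lemma to the worst remaining $i$ for each $n$.) Since $\Pr(L=1)\ne1/2$, the functions $\psi$ and $-\psi$ have no value in common, so the sign is $+1$. Since $\phi$ is one-to-one,
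\[
\Pr(\hK_i\ne K_{j(i)})=o(1)\quad\mbox{for most }i.
\]
Let $J$ be the set of indices $j(i)$ that occur. Fano's inequality, applied to each letter, gives $H(\hK^n)\le|J|H(p)+o(n)$. By (\ref{eq:ent}), $|J|=n-o(n)$. Hence some permutation $\pi$ of $[n]$ satisfies
\begin{equation}\label{eq:honest}
\frac1n\sum_i\Pr(\hK_i\ne K_{\pi(i)})\to0.
\end{equation}

\step{Step 5 - Extract a protocol}
The terminals receive nothing from the host except their coordinates of $K^n$. Given inputs $X^n$ that are i.i.d.\ $p$, they and the internal nodes can therefore run their part of the solution over $\cD$ alone, with $X^n$ in the role of $K^n$. Each terminal places its time-$i$ report in position $\pi(i)$ of its output. By (\ref{eq:honest}), the average distribution of $(K_{\pi(i)},\hY_i)$ is within $o(1)$ of that of $(\hK_i,\hY_i)$. By (\ref{eq:type}), the latter tends to $p\times W$. Thus $\cD$ imitates $\cC$ at $p$, which proves (ii).
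\end{IEEEproof}

We can now state the criterion.

\begin{thm}\label{thm:main}
For any finite channel $\cC$ and any component $\cD$ with the same terminals, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cC\subseteq\cD$.
\item[(b)] In no finite host does replacing $\cC$ by $\cD$ decrease a unicast capacity.
\item[(c)] $\cD$ imitates $\cC$ at every input distribution.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Statement (a) implies (b) by definition. Theorem~\ref{thm:test} shows that (b) implies (c) at every $p$ that is not a point mass. At a point mass, the outputs can be drawn from the common randomness. Lemma~\ref{lem:suff} shows that (c) implies (a).
\end{IEEEproof}

\begin{rem}
Steps~1--3 of Lemma~\ref{lem:suff} reproduce the whole history of any scheme of finite length. They apply equally when the messages are replaced by blocks of dependent memoryless sources. Hence (b), which concerns one message, implies that $\cD$ is at least as good as $\cC$ for every joint source-channel coding or function computation problem with bounded per-letter distortions.
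\end{rem}

The criterion extends to Gaussian channels. By a Gaussian channel we mean one whose output is a linear function of the real input vector plus Gaussian noise with nonsingular covariance. Each encoder must satisfy $\sum_{t\le n}|x_{v,t}|^2\le nP_v$, with $P_v>0$, whatever it observes. The host and $\cD$ may carry constraints of the same kind. Such constraints are preserved when solutions or protocols are concatenated, so the constructions above respect them.

\begin{cor}\label{cor:gauss}
Theorem~\ref{thm:main} holds for a Gaussian channel $\cC$ when (c) is restricted to the {\em admissible} distributions, those with $E|X_v|^2\le P_v$ for all $v$.
\end{cor}

\begin{IEEEproof}
Suppose that (c) holds. Lemma~\ref{lem:suff} uses imitation only at the distributions $p_t$, and it allows each layer to have common randomness of its own. Given a solution of blocklength $k$, run it $b$ times in succession after a common delay that is uniform on $\{0,\ldots,k-1\}$. Send zeros at the other times up to $(b+1)k$. At each time, the new input distribution is a mixture of the point mass at zero and the old $p_t$, each of the latter with weight at most $1/k$. It is therefore admissible. The rates are multiplied by $b/(b+1)$ and the error probability by at most $b$. Letting $k\to\infty$ and then $b\to\infty$ gives (a).

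Suppose that (b) holds, and let $p$ be admissible. Each terminal shrinks its input slightly and rounds it toward zero to a point $X_v'$ of a finite grid, so that $E|X_v'|^2<P_v$. Partition each output space into finitely many small cubes and one unbounded cell. This defines a finite channel $\cC'$. Build the host of Theorem~\ref{thm:test} for $\cC'$ and the distribution of $X'$. Step~2 of that proof can be carried out with $\cC$. A terminal sends zeros if its power budget runs out, which happens with vanishing probability. By (b), $\cD$ imitates $\cC'$ at the distribution of $X'$.

To imitate $\cC$ at $p$, round the inputs, run such a protocol, and replace each output cube by a uniform point in it (and the unbounded cell by any point). The output in position $i$ depends on $X_i$ only through $X_i'$. A Gaussian density is continuous in $L^1$ under translation, and its averages over small cubes approximate it in $L^1$, uniformly over bounded translations. The error can therefore be made arbitrarily small.
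\end{IEEEproof}

\section{Upper Bounding Models}\label{sec:models}

In this section and the next, $\cC$ is finite, and $T$ is the disjoint union of a set $T_1$ of transmitters, which have no outputs, and a set $T_2$ of receivers, which have no inputs.

We recall two definitions from~\cite[Part~II]{KEM}. The {\em bit-pipe model} $\cC(\cR)$ has, for all nonempty $A\subseteq T_1$ and $B\subseteq T_2$, a pipe of rate $R^{A\to B}$ to all receivers in $B$. If $|A|=1$, the pipe starts at that transmitter. Otherwise it starts at an internal node to which each $v\in A$ can send one letter of $\cX_v$ per step.

An {\em emulator} of length $N$ is a random choice of encoders and decoders. The encoder for $(A,B)$ maps $(x_v^N:v\in A)$ to $NR^{A\to B}$ bits, and each receiver maps the bits that reach it to an output sequence. Let $\hat W(y^N|x^N)$ be the resulting channel. The {\em emulation region} $\setE(\cC)$ is the closure of the rate vectors with the following property. For every $p$ and every $\nu>0$, there are emulators for which the event
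\begin{equation}\label{eq:emul}
\hat W(Y^N|X^N)>2^{N\nu}W^N(Y^N|X^N)
\end{equation}
has exponentially small probability under $p^N\times\hat W$. By~\cite[Part~II, Theorem~4]{KEM}, $\cC\subseteq\cC(\cR)$ whenever $\cR$ is in the interior of $\setE(\cC)$. The converse follows.

\begin{thm}\label{thm:emul}
If $\cC\subseteq\cC(\cR)$, then $\cR\in\setE(\cC)$. Consequently, $\setE(\cC)$ is the closure of $\{\cR:\cC\subseteq\cC(\cR)\}$.
\end{thm}

\begin{IEEEproof}
Fix $\gamma>0$ and $p$. It suffices to build emulators after adding $\gamma$ to $R^{T_1\to T_2}$. We do so by matching joint types, an idea used in~\cite{BSST}. Choose $\eps<1/6$ with $h(3\eps)+3\eps\log|\cY|<\gamma$, where $h$ is the binary entropy function.

By Theorem~\ref{thm:main}, some protocol over $\cC(\cR)$ has error at most $\eps$ at $p$. In it, the bits on pipe $(A,B)$ depend only on $\omega$ and the inputs of $A$. Run this protocol independently on consecutive blocks of $X^N$, and fill any leftover positions arbitrarily. Call the result $\hY^N$.

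The encoder for $(T_1,T_2)$ knows $X^N$ and $\omega$, and so it knows $\hY^N$. It draws $Y^N$ from $W^N(\cdot|X^N)$. Among the sequences that have the same joint type with $X^N$ as $Y^N$ does, it finds one, $\tY^N$, that is closest to $\hY^N$ in Hamming distance. That distance is $N$ times the total variation distance between the joint types of $(X^N,\hY^N)$ and $(X^N,Y^N)$. By Hoeffding's inequality, it exceeds $3\eps N$ with probability at most $2^{-cN}$, for some $c>0$ and all large $N$. When it does not, the encoder describes the corrections in $\gamma N$ bits, and the receivers output $\tY^N$. Finally, apply a uniformly random permutation to the positions before the whole scheme, and undo it afterwards.

If the corrections were always delivered, the input-output pairs would be exchangeable, and their joint type would be distributed as under $(p\times W)^N$. Their distribution would then be exactly $(p\times W)^N$. The actual distribution $\hat P$ is therefore within $2^{-cN}$ of $(p\times W)^N$. If $\cal B$ is the event (\ref{eq:emul}), then
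\[
\hat P({\cal B})-2^{-cN}\le(p\times W)^N({\cal B})\le2^{-N\nu}\hat P({\cal B}),
\]
so $\hat P({\cal B})$ is exponentially small. This proves the first statement. The second follows because $\setE(\cC)$ is closed and is preserved by increasing rates, and hence is the closure of its interior.
\end{IEEEproof}

Theorem~\ref{thm:main} also turns source coding converses into converses for bounding models. As an example, consider the model of~\cite[Part~II, Theorem~6]{KEM} for a two-user multiple access channel. It has a pipe of rate $R_1$ from the first transmitter and a pipe of rate $R_2$ from the internal node. The sufficient condition given there becomes exact once its auxiliary variable is allowed to depend on the channel noise.

\begin{cor}\label{cor:mac}
This model is an upper bounding model if and only if, for every $p$, there is a finite random variable $U$, jointly distributed with $(X_1,X_2,Y)\sim p\times W$, such that $U-X_1-X_2$ is a Markov chain and
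\[
R_1\ge I(X_1;U),\qquad R_2\ge I(X_1,X_2;Y|U).
\]
\end{cor}

\begin{IEEEproof}
We show that the condition is equivalent to imitation at $p$, following Kaspi and Berger~\cite{KB}. Write $X=(X_1,X_2)$. Given a protocol, let $M_1$ and $M_2$ be the contents of the two pipes. Let $i$ be uniform on $[n]$, let $(X,\hY)$ be the letters in position $i$, and set $U=(i,\omega,M_1,X^{i-1})$. The Markov chain holds because $M_1$ depends only on $\omega$ and $X_1^n$. The chain rule gives
\[
nR_1\ge I(X^n;M_1|\omega)=nI(X_1;U),\qquad nR_2\ge I(X^n;M_2|M_1,\omega)\ge nI(X;\hY|U).
\]
The support lemma bounds the alphabet of $U$ in terms of $|\cX||\cY|$ while preserving the Markov chain, the distribution of $(X,\hY)$, and both mutual informations. A convergent subsequence gives the condition.

Conversely, serve only a fraction $1-\eps$ of the positions, so that each positive rate exceeds its bound strictly. The first transmitter covers its sequence by a $U$-codeword. By the Markov lemma, this codeword is jointly typical with both inputs with high probability. The internal node computes the same codeword and covers both inputs by a $Y$-codeword drawn conditionally on it. If $R_1=0$, draw $U$ from the common randomness instead. If $R_2=0$, let the receiver draw $Y$ from $U$.
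\end{IEEEproof}

\section{Equivalence Classes}\label{sec:rigid}

Point-to-point channels with the same capacity are equivalent~\cite[Part~I]{KEM}. We now show that the opposite extreme occurs with several transmitters. Let $T_1=\{1,\ldots,d\}$ with $d\ge2$, and let every input alphabet have at least two letters.

For $B\subseteq T_2$, let $I_B(p,W)$ be the value of $I(X;Y_B)$ under $p\times W$. Let $C(W)=\max_pI_{T_2}(p,W)$, and call a maximizing $p$ {\em optimal} for $W$. If the rows $W(\cdot|x)$ are linearly independent, then $I_{T_2}(p,W)$ is strictly concave in $p$, and the optimal distribution is unique.

\begin{defi}\label{def:rigid}
Channel $W$ is {\em rigid} if
\begin{enumerate}
\item[(a)] its rows are linearly independent, and its optimal distribution $p$ has distinct positive entries;
\item[(b)] under $p$, the inputs of transmitters $1$ and $v$ have a simple distribution for each $v\ne1$; and
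\item[(c)] the channel to each single receiver has nonzero, pairwise nonproportional columns.
\end{enumerate}
\end{defi}

Let $\cO$ be the set of channels with positive entries, linearly independent rows, and an optimal distribution of full support. This set is open. It is nonempty whenever $|\cY|\ge|\cX|$, since it then contains all positive channels near a noiseless one. It also contains any pair of independent binary symmetric links with crossover probabilities in $(0,1/2)$.

\begin{lem}\label{lem:generic}
Almost every channel in $\cO$, with respect to Lebesgue measure, is rigid.
\end{lem}

\begin{IEEEproof}
See Appendix~\ref{app:generic}.
\end{IEEEproof}

\begin{thm}\label{thm:rigid}
Let $W$ be rigid, and let $V$ be any channel on the same alphabets. Then $V$ is equivalent to $W$ if and only if $V$ is obtained from $W$ by permuting the letters at each terminal.
\end{thm}

\begin{IEEEproof}
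Relabeling clearly preserves equivalence. Suppose that $V$ and $W$ are equivalent. By Theorem~\ref{thm:main}, each imitates the other at every input distribution. Let $p$ be optimal for $W$.

\step{Step 1 - Bound the information carried by a protocol}
Let $\{W',V'\}=\{W,V\}$, and take protocols with vanishing error in which $V'$ imitates $W'$ at some $p'$. Let $\tX^n$ and $\tY^n$ be the inputs and outputs of $V'$. Transmitters receive nothing, so $\tX_v^n$ is a function of $X_v^n$ and $\omega$. For each $B\subseteq T_2$,
\begin{equation}\label{eq:chain}
nI_B(p',W')-o(n)\le\sum_iI(X_i;\tY_B^n|\omega)\le I(X^n;\tY_B^n|\omega)\le\sum_iI(\tX_i;\tY_{B,i}|\omega).
\end{equation}
The first inequality uses data processing and the convexity of mutual information in the channel. The second uses the independence of the $X_i$, and the third uses memorylessness.

Take $B=T_2$ and $p'$ optimal for $W'$. Then (\ref{eq:chain}) gives $C(W')\le C(V')$, so the two capacities have a common value $C$. All of (\ref{eq:chain}) is then tight to within $o(n)$. By compactness, the conditional distribution of $\tX_i$ given $\omega$ is within $o(1)$ of the set of optimal distributions for $V'$, for most $(i,\omega)$. Here ``most'' excludes a set of vanishing probability, with $i$ uniform on $[n]$.

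\step{Step 2 - Identify an optimal distribution for $V$}
Write $p_1\rightsquigarrow p_2$ if $p_2$ is a limit of distributions of vectors $(f_v(X_v^m):v\in T_1)\in\cX$, where $X^m$ is i.i.d.\ $p_1$. Step~1 gives an optimal $\tilde p$ for $V$ with $p\rightsquigarrow\tilde p$. Exchanging the roles of the channels gives $\tilde p\rightsquigarrow p$. By Witsenhausen's theorem and the lower semicontinuity of maximal correlation, each pair of transmitters has maximal correlation at least as large under $\tilde p$ as under $p$.

Now consider any functions $f_v$ that realize $p\rightsquigarrow\tilde p$. Fix $v\ne1$. Apply the maximizing functions for the pair $(1,v)$ under $\tilde p$ to $f_1$ and $f_v$, and center the first. The resulting $F$ and $G$ satisfy $E[F^2]\to1$ and $\limsup\Delta(F,G)\le0$. Thus (\ref{eq:perm}) holds for $(f_1,f_v)$. The index $j$ is eventually the same for all $v$, since $f_1$ cannot nearly copy two independent letters. Hence there are permutations $\sigma_v$ with
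\begin{equation}\label{eq:dict}
\Pr\big(f_v(X_v^m)=\sigma_v(X_{v,j})\mbox{ for all }v\in T_1\big)\to1.
\end{equation}
So $\tilde p$ is a relabeling of $p$. Relabel the inputs of $V$ so that $p$ is optimal for $V$.

The argument for (\ref{eq:dict}) also applies to any functions that realize $p\rightsquigarrow p$. In that case the $\sigma_v$ are eventually the identity, because the entries of $p$ are distinct.

\step{Step 3 - Show that the transmitters cannot code}
Let $W$ imitate $V$ at $p$. By Steps~1 and~2, for most $(i,\omega)$ there is an index $j(i,\omega)$ such that $\tX_i=X_{j(i,\omega)}$ with conditional probability $1-o(1)$. Call these pairs good.

Let $\gamma$ be the mutual information between the outputs of two independent uses of $W$ with the same input $X\sim p$. The rows of $W$ are not all equal, so $\gamma>0$. If $(i',\omega)$ and $(i,\omega)$ are good, share the same index $j$, and have $i'<i$, then $I(\tY_i;\tY^{i-1})\ge\gamma-o(1)$ for that value of $\omega$. But $\sum_iI(\tY_i;\tY^{i-1}|\omega)$ is exactly the slack in the last inequality of (\ref{eq:chain}) for $B=T_2$, which is $o(n)$. The expected number of repeated indices is thus $o(n)$. Since there is no feedback, we may reorder the channel uses, depending on $\omega$, so that
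\[
\frac1n\sum_i\Pr(\tX_i\ne X_i)\to0.
\]

Let $(X,\tY,\hY)$ be a subsequential limit in distribution of $(X_i,\tY_i,\hY_i)$ for uniform $i$. Then $(X,\tY)\sim p\times W$ and $(X,\hY)\sim p\times V$. For every $B$, the right side of (\ref{eq:chain}) is $nI_B(p,W)+o(n)$. Both $\tY_{B,i}$ and $\hY_{B,i}$ are functions of $(\tY_B^n,\omega,i)$, so the last two inequalities of (\ref{eq:chain}) give $I(X;\tY_B,\hY_B)\le I(X;\tY_B)$. That is,
\begin{equation}\label{eq:markov}
X-\tY_B-\hY_B\ \mbox{ is a Markov chain for every }B\subseteq T_2.
\end{equation}

\step{Step 4 - Identify the outputs}
Since $I(X;\hY)=C=I(X;\tY)$, the chain (\ref{eq:markov}) for $B=T_2$ implies the chain $X-\hY-\tY$. As $p$ has full support, $W$ is $V$ followed by a stochastic matrix. The rows of $V$ are therefore linearly independent, and $p$ is its only optimal distribution.

Apply Step~1 with $V$ imitating $W$ at $p$. For each receiver $v$, (\ref{eq:chain}) now gives $I_{\{v\}}(p,W)\le I_{\{v\}}(p,V)$. Together with (\ref{eq:markov}), this implies the chain $X-\hY_v-\tY_v$. The conditional distributions of $X$ given $\tY_v$ and given $\hY_v$ thus agree almost surely. By condition (c), the former determines $\tY_v$, so $\tY_v=g_v(\hY_v)$ for some map $g_v$ from $\cY_v$ to itself. Every value of $\tY_v$ has positive probability, so $g_v$ is onto and hence a permutation. These permutations carry $V$ to $W$.
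\end{IEEEproof}

\begin{rem}
Rigidity is an open condition in $\cO$, and no nontrivial relabeling fixes a rigid channel. Each rigid channel in $\cO$ therefore has a neighborhood in which no two channels are equivalent. By invariance of domain, any list of continuous real quantities that determines a channel up to equivalence must have at least $|\cX|(|\cY|-1)$ entries. That is as many as the transition matrix has.
\end{rem}

\section{Conclusions}

A channel can be replaced in every memoryless network exactly when its replacement can imitate it. A statement about all networks and all demands is thus equivalent to a coding problem that involves only the two components. In particular, the emulation method of~\cite{KEM} finds every upper bounding bit-pipe model of a finite channel, up to closure. On the other hand, the reduction of a channel to a few numbers does not survive beyond the point-to-point case. With several transmitters, a generic channel in $\cO$ has no smaller exact model.

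The results have limits. The criterion involves unbounded blocklengths and is not an algorithm, although it reduces to a single-letter formula in cases such as Corollary~\ref{cor:mac}. The channel being replaced has no internal nodes. The test network is a general multiterminal channel, and the ordering obtained from wireline hosts alone may be different. Finally, Theorem~\ref{thm:rigid} does not cover broadcast channels, or competitors $V$ with larger alphabets.

\appendices

\section{Lemma~\ref{lem:copy}}\label{app:copy}

Write $\|\cdot\|_2$ for the root mean square, and let $\Lambda F=E[F|L^m]$. For $m=1$, the operator $\Lambda$ has singular value $1$ on the constants and singular value $\rho$ on $\phi$, with $\Lambda\phi=\rho\psi$. Since $\mu$ is simple, any other singular values are at most some $\rho_2<\rho$. For general $m$, $\Lambda$ is the $m$-fold tensor power of this operator. On functions with mean zero, it therefore has singular value $\rho$ on the span of $\phi(K_1),\ldots,\phi(K_m)$. All its other singular values there are at most $\rho'=\max\{\rho_2,\rho^2\}<\rho$.

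Let $F_1=\sum_ic_i\phi(K_i)$ be the projection of $F$ on that span. Since $E[FG]=E[(\Lambda F)G]$,
\begin{eqnarray*}
2\rho\,\Delta(F,G)&=&\|\rho G-\Lambda F\|_2^2+\rho^2\|F\|_2^2-\|\Lambda F\|_2^2\\
&\ge&\|\rho G-\Lambda F\|_2^2+(\rho^2-\rho'^2)\|F-F_1\|_2^2.
\end{eqnarray*}
This proves $\Delta(F,G)\ge0$. Along a sequence as in the lemma, it also gives
\begin{equation}\label{eq:lin}
\|F-F_1\|_2\to0,\qquad\Big\|G-\sum_ic_i\psi(L_i)\Big\|_2\to0,\qquad\sum_ic_i^2\to1.
\end{equation}

Let $j$ maximize $|c_j|$. We claim that $|c_j|\to1$. Consider any subsequence along which $c_j\to c$ and $\sum_{i\ne j}c_i\phi(K_i)$ converges in distribution, say to $\xi$. These sums have bounded fourth moments, so $\xi$ has variance $1-c^2$. By (\ref{eq:lin}), $F$ converges in distribution to $c\phi(K)+\xi$, with independent summands. Since $F$ takes at most $|\cK|$ values, the support of this limit has at most $|\cK|$ points.

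If $c=0$, the central limit theorem makes the limit standard normal, which is impossible. If $0<|c|<1$, then $\xi$ is not constant. The support then contains two different translates of the set $c\phi(\cK)$, which has $|\cK|$ points. Their union has more than $|\cK|$ points, which is again impossible. Thus $|c|=1$, which proves the claim. Now (\ref{eq:l2}) follows from (\ref{eq:lin}), with $s$ the sign of $c_j$.

Since $\phi$ is one-to-one, rounding $sF$ to the nearest value of $\phi$ recovers $K_j$ with probability tending to one. This expresses $K_j$, with high probability, as the image of $\hK$ under a map from $\cK$ to itself. Every letter of $\cK$ has positive probability, so the map is eventually onto, and hence a permutation. Let $\sigma$ be its inverse. The same argument for $G$ gives $\tau$ and proves (\ref{eq:perm}). \hfill\IEEEQED

\section{Lemma~\ref{lem:generic}}\label{app:generic}

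Condition (c) of Definition~\ref{def:rigid} fails only on the zero set of a nonzero polynomial. On $\cO$, the remaining conditions concern only the optimal distribution $p$. We show that they hold for almost every $p$, and then that the map $W\mapsto p$ pulls null sets back to null sets.

Almost every $p$ has distinct entries. For simplicity of a pair, fix positive marginals on $\cK$ and $\cL$. The positive joint distributions with these marginals correspond affinely to an open set of operators $\phi\mapsto E[\phi(K)|L]$ between the two spaces of mean-zero functions. Almost every operator has a nonzero largest singular value of multiplicity one. By the rotation invariance of Lebesgue measure, the corresponding singular vectors almost always avoid the finitely many hyperplanes on which two function values coincide. Positivity gives $\rho<1$. Thus almost every distribution of a pair is simple. Taking the marginal of a pair is a linear surjection, so almost every $p$ satisfies (b).

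For $W\in\cO$, write $W_x=W(\cdot|x)$ and $\bar W=\sum_xp(x)W_x$. The optimal $p$ is characterized by the condition that
\[
\Phi_x(W,p)=\sum_yW_x(y)\ln\frac{W_x(y)}{\bar W(y)}
\]
does not depend on $x$. The derivative of $\Phi$ in $p$ has entries $-\sum_yW_x(y)W_{x'}(y)/\bar W(y)$ and is negative definite. By the implicit function theorem, $W\mapsto p$ is smooth. It is a submersion wherever the derivative of $\Phi$ in $W$ is onto $\mathbb R^{\cX}$ modulo constants.

Suppose that the latter derivative is not onto. Then there is a nonzero vector $(a_x)$ with $\sum_xa_x=0$ such that $\sum_xa_x\Phi_x$ is stationary in $W$. Set $\theta=\sum_xa_xW_x/\bar W$. Stationarity says that, for each $x$,
\[
a_x\ln\frac{W_x(y)}{\bar W(y)}-p(x)\theta(y)
\]
does not depend on $y$. The function $\theta$ is nonzero by linear independence and has mean zero under $\bar W$, so it is not constant. Hence every $a_x$ is nonzero, and the vectors $\ln W_x$ lie on one line modulo constants. Since $|\cY|\ge|\cX|\ge4$, this confines $W$ to a relatively closed null set. Outside that set $W\mapsto p$ is a submersion, and the preimage of a null set under a submersion is null. \hfill\IEEEQED

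\end{document}
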